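\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Wave operators for the 2D Zakharov--Kuznetsov equation]
{A short construction of wave operators for the two-dimensional
Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zakharov--Kuznetsov equation, wave operator, normal form}
\subjclass[2020]{Primary 35Q53, Secondary 35P25}

\begin{document}

\begin{abstract}
We give a short proof of Segata's theorem on the existence of wave operators
for the quadratic Zakharov--Kuznetsov equation in the plane. The free wave is
corrected by an explicit quadratic term, and the required cancellation follows
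from the Leibniz rule. This replaces the space-time resonance analysis and the
Coifman--Meyer theorem. For the same class of final states, we obtain the
convergence rate $t^{-1}$ in $H^2$ and uniqueness in a larger class.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the final state problem for the two-dimensional
Zakharov--Kuznetsov equation
\begin{equation}\label{ZK0}
\pt_t\varphi+\pt_x^3\varphi+\pt_x\pt_y^2\varphi=\pt_x(\varphi^2),
\qquad (t,x,y)\in\R\times\R^2,
\end{equation}
with $\varphi$ real-valued. The three-dimensional form of this model goes back
to Zakharov--Kuznetsov \cite{ZK}, as a description of ion-acoustic waves in a
magnetized plasma. A rigorous derivation can be found in
Lannes--Linares--Saut \cite{LLS}.

The Cauchy problem for \eqref{ZK0} is well understood. Faminskii \cite{F}
solved it globally in $H^m$ for all integers $m\ge1$. The local theory was
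extended to $H^s$ with $s>1/2$ by Gr\"unrock--Herr \cite{GH} and
Molinet--Pilod \cite{MP}, and with $s>-1/4$ by Kinoshita \cite{K}.

Less is known about scattering. Small data results are available in dimension
five and higher (Herr--Kinoshita \cite{HK}), and in the plane for higher powers
of $\varphi$ (Farah--Linares--Pastor \cite{FLP}, Anjolras \cite{A},
Correia--Kinoshita \cite{CK}). For \eqref{ZK0} itself, the linear decay rate
$t^{-1}$ just fails to make the nonlinearity integrable in time. Segata
\cite{S} nevertheless constructed wave operators for small final states, and
later treated three dimensions in \cite{S3}. Our aim is to simplify the proof
of the two-dimensional theorem. We refer throughout to the arXiv version of
\cite{S}.

As in \cite{GH,S}, a linear change of variables turns \eqref{ZK0} into
\begin{equation}\label{ZK}
\cL v=D(v^2),\qquad \cL:=\pt_t+\pt_1^3+\pt_2^3,\qquad D:=\pt_1+\pt_2,
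\end{equation}
where $\pt_j=\pt_{x_j}$. Put $V(t)=e^{-t(\pt_1^3+\pt_2^3)}$ and
$\Lambda=|\pt_1|^{1/2}|\pt_2|^{1/2}$. The final states of \cite{S} form the
space $X$ of real-valued functions with finite norm
\begin{equation}\label{X}
\begin{split}
\|f\|_X:={}&\|\jb{x}\Lambda^{-1}f\|_{W^{3,1}}
+\sum_{j=1}^2\Big(\|\jb{x}\pt_j^{-1}f\|_{H^3}+\|\pt_j^{-2}f\|_{H^3}\Big)\\
&+\|\jb{x}\pt_1\pt_2^{-2}f\|_{H^3}+\|\jb{x}\pt_1^{-2}\pt_2f\|_{H^3}.
\end{split}
\end{equation}
Note that $\|f\|_{H^2}\le\|\pt_1^{-1}f\|_{H^3}\le\|f\|_X$.

\begin{thm}\label{main}
There is $\varepsilon_0>0$ with the following property. If
$\|v_\infty\|_X\le\varepsilon\le\varepsilon_0$, then \eqref{ZK} has a solution
$v\in C(\R;H^2(\R^2))$ such that
\begin{equation}\label{scat}
\|v(t)-V(t)v_\infty\|_{H^2}\lesssim\varepsilon(1+t)^{-1}\qquad(t\ge0).
\end{equation}
It is the only solution in $C(\R;H^1(\R^2))$ for which
$\|v(t)-V(t)v_\infty\|_{L^2}=o(t^{-1/2})$ as $t\to\infty$.
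The corresponding statement holds in the negative time direction.
\end{thm}

Theorem 1.1 of \cite{S} asserts existence and uniqueness in $C(\R;H^1)$ with
the bound $\varepsilon t^{-\alpha}$, $t>0$, in place of \eqref{scat}. There
$\alpha>2/3$, and the proof covers $2/3<\alpha<1$. Since
$(1+t)^{-1}\le t^{-\alpha}$ for $0\le\alpha\le1$, Theorem \ref{main} contains
that result and adds the endpoint $\alpha=1$. In particular, it defines the
wave operator $v_\infty\mapsto v(0)$ on a ball of $X$.

\medskip

Let us describe the proof. In \cite{S} the free wave $u=V(t)v_\infty$ is
corrected by the second Picard iterate. This is a bilinear oscillatory
integral, which is estimated by the space-time resonance method
\cite{GMS,GNT}. The symbol of $D$ is split into nine pieces whose denominator
couples the two frequencies, and these are treated by integration by parts and
the Coifman--Meyer theorem. We use instead the explicit correction
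\begin{equation}\label{Bintro}
B=\tfrac13(\pt_1^2-\pt_1\pt_2+\pt_2^2)^{-1}
\Big[\pt_1^2(u\,\pt_1^{-2}u)-\pt_1\pt_2(u\,\pt_1^{-1}\pt_2^{-1}u)
+\pt_2^2(u\,\pt_2^{-2}u)\Big].
\end{equation}
It consists of three ordinary products, each followed by a bounded Fourier
multiplier. By the Leibniz rule, $\cL B-D(u^2)$ is a similar combination of
null forms $b\,\pt_j^2u-u\,\pt_j^2b$, where $b$ is a free wave, and such forms
gain a factor $t^{-1}$. Hence $u+B$ solves \eqref{ZK} up to an error
$O(t^{-2})$. We then solve \eqref{ZK} backward from time $n$ and let
$n\to\infty$. A single $L^2$ inequality gives both convergence and uniqueness,
so the regularized equation and the compactness argument of \cite{S} are not
needed.

Several ingredients come from earlier work. From \cite{S} we take the idea of a
second order approximation, the use of the factorization of $\xi_1^3+\xi_2^3$,
and the combination of $H^2$ energy estimates with the $L^3_tL^\infty_x$
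Strichartz estimate. Formula \eqref{id1} below is the physical space form of
one of the relations for the resonance function used there. In three
dimensions, \cite{S3} already avoids bilinear multipliers, by means of a longer
identity whose coefficients are polynomial in the output frequency and rational
in one input frequency. What is new here is the identity of
Lemma \ref{identity}, which loses no derivatives and involves exactly the
antiderivatives that appear in \eqref{X}. Quadratic corrections go back to
Shatah \cite{Sh} and null forms to Klainerman \cite{Kl}. For their combination
in physical space for Klein--Gordon equations, see Kosecki \cite{Ko} and
Katayama--Ozawa--Sunagawa \cite{KOS}. Solving backward from a sequence of times
is also a familiar device, see for instance Martel \cite{M}. Apart from
textbook facts, we quote only the Airy kernel bounds, the Strichartz estimate,
and Faminskii's existence theorem.

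\medskip

We use the following notation. We write $\jb{x}=(1+|x|^2)^{1/2}$ and
$\jb{\nabla}=(1-\Delta)^{1/2}$. As in \cite{S},
$\|f\|_{W^{s,p}}=\|\jb{\nabla}^sf\|_{L^p}$ for all $1\le p\le\infty$, and
$H^s=W^{s,2}$. We put $H^\infty=\bigcap_sH^s$. Negative and fractional powers
of derivatives are Fourier multipliers. Solutions are real-valued and are
understood in the sense of distributions. The constants $C$, and those implicit
in $\lesssim$ and $\sim$, are absolute.

Section 2 collects the linear estimates. Section 3 contains the identity for
$B$ and the resulting error bound. Theorem \ref{main} is proved in Section 4.

\section{Linear Dispersive Estimates}

We begin with two standard bounds.

\begin{lem}\label{linear}
{\rm(i)} For $t>0$,
\begin{equation}\label{disp}
\|\Lambda V(t)k\|_{L^\infty}\lesssim t^{-1}\|k\|_{L^1}.
\end{equation}
{\rm(ii)} If $I$ is a compact interval, $w\in C(I;H^1)$ and
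$\cL w\in L^1(I;H^1)$, then
\begin{equation}\label{str}
\int_I\|\nabla w\|_{L^\infty}\,dt\lesssim
|I|^{2/3}\Big(\sup_I\|w\|_{H^1}+\int_I\|\cL w\|_{H^1}\,dt\Big).
\end{equation}
\end{lem}

\begin{proof}
The kernel of $V(t)$ is a product of two Airy kernels, and (see \cite{KPV})
\[
\sup_{y\in\R}\Big|\int_\R|\xi|^\theta e^{i(y\xi+t\xi^3)}\,d\xi\Big|
\lesssim|t|^{-(1+\theta)/3}\qquad(\theta=0,\ \tfrac12).
\]
The case $\theta=1/2$ gives (i). The case $\theta=0$ gives
$\|V(t)\|_{L^1\to L^\infty}\lesssim|t|^{-2/3}$, and therefore
$\|V(t)f\|_{L^3_tL^\infty_x}\lesssim\|f\|_{L^2}$ by \cite[Theorem 1.2]{KT}.
Now (ii) follows from Duhamel's formula for $\nabla w$ and the inequalities of
Minkowski and H\"older.
\end{proof}

To treat $u$ and $B$ together, we measure decay in the uniformly local norm
\[
\|a\|_Y:=\sup_S\sum_{|\beta|\le3}\|\pt^\beta a\|_{L^2(S)},
\]
where $S$ runs over the unit squares of the integer lattice.

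\begin{lem}\label{products}
We have
\begin{align}
\|a\|_{L^\infty}+\|\nabla a\|_{L^\infty}&\lesssim\|a\|_Y
\lesssim\min\{\|a\|_{H^3},\|a\|_{W^{3,\infty}}\},\label{Y1}\\
\|\pt^\beta a\,\pt^\gamma b\|_{L^2}&\lesssim\|a\|_Y\|b\|_{H^2}
\qquad(|\beta|+|\gamma|\le3,\ |\gamma|\le2),\label{Y2}\\
\|ab\|_{H^m}&\lesssim\|a\|_Y\|b\|_{H^m}\qquad(m=2,3).\label{Y3}
\end{align}
\end{lem}

\begin{proof}
In \eqref{Y1}, the first inequality is the Sobolev embedding and the bound by
$\|a\|_{H^3}$ is clear. For the remaining bound, write $a=K*k$ with
$k=\jb{\nabla}^3a$ and $K=(2\pi)^{-1}e^{-|x|}$. Let $3S$ be the square of side
$3$ concentric with $S$. Then $\|K*(k1_{3S})\|_{H^3}\le3\|k\|_{L^\infty}$. The
rest of $k$ contributes $O(\|k\|_{L^\infty})$ to each $\pt^\beta a$ on $S$,
because $\pt^\beta K$ is integrable on $|x|\ge1$.

For \eqref{Y2}, estimate the product on $S$ in $L^2\times L^\infty$,
$L^4\times L^4$ or $L^\infty\times L^2$ when $|\gamma|=0$, $1$ or $2$
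respectively. The Sobolev embedding gives the bound
$C\|a\|_Y\|b\|_{H^2(S)}$, which we square and sum over $S$. Finally,
\eqref{Y3} follows from \eqref{Y1}, \eqref{Y2} and the Leibniz rule.
\end{proof}

The order of the weight and the derivatives in \eqref{X} is immaterial:
\begin{equation}\label{order}
\|\jb{x}g\|_{W^{3,p}}\sim\|\jb{x}\jb{\nabla}^3g\|_{L^p}\qquad(p=1,2).
\end{equation}
Indeed, $\jb{x}\jb{\nabla}^3\jb{x}^{-1}\jb{\nabla}^{-3}$ and its inverse differ
from the identity by pseudodifferential operators of order $-1$. These have
kernels $O(|x-y|^{-1}\jb{x-y}^{-2})$, see \cite[Chapter VI]{St}, and so are
bounded on $L^p$.

\begin{lem}\label{decay}
For $f\in X$, $t>0$ and $j=1,2$,
\[
\|V(t)f\|_Y+\|V(t)(x_jf)\|_Y\lesssim t^{-1}\|f\|_X.
\]
\end{lem}

\begin{proof}
By symmetry we take $j=1$. In view of \eqref{disp} and \eqref{Y1}, it suffices
to write $f$ and $x_1f$ in the form $\jb{\nabla}^{-3}\Lambda k$ with
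$\|k\|_{L^1}\lesssim\|f\|_X$. By \eqref{order},
\[
\hat f=|\xi_1\xi_2|^{1/2}\jb{\xi}^{-3}\hat h,\qquad
\|\jb{x}h\|_{L^1}\lesssim\|f\|_X,
\]
which settles the case of $f$. Differentiating in $\xi_1$, we get
$x_1f=\jb{\nabla}^{-3}\Lambda k$ with
\[
-i\hat k=\pt_{\xi_1}\hat h-\frac{3\xi_1}{\jb{\xi}^2}\hat h
+\frac{\hat h}{2\xi_1}.
\]
The first two terms contribute $O(\|\jb{x}h\|_{L^1})$ to $\|k\|_{L^1}$, since
$\pt_1(1-\Delta)^{-1}$ has an integrable kernel. For the third, observe that
$\hat h\in C^1$ must vanish on $\xi_1=0$, since otherwise
$\xi_1^{-2}\hat f\notin L^2$. Hence
\[
\frac{\hat h(\xi)}{\xi_1}=\int_0^1(\pt_{\xi_1}\hat h)(s\xi_1,\xi_2)\,ds.
\]
For each $s>0$ the integrand is the Fourier transform of a function whose $L^1$
norm is $\|x_1h\|_{L^1}$, and the lemma follows.
\end{proof}

\section{Bilinear Dispersive Estimates}

In this section $f\in X$ satisfies $\pt_1^{-2}f,\pt_2^{-2}f\in H^\infty$. This
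extra smoothness only serves to justify the calculations. We use the free waves
\[
u=V(t)f,\qquad b_{jk}=\pt_j^{-1}\pt_k^{-1}u\quad(1\le j\le k\le2),\qquad
c=\pt_2b_{11}-\pt_1b_{22}.
\]
Since $2|\xi_1\xi_2|^{-1}\le\xi_1^{-2}+\xi_2^{-2}$, they all belong to
$C^\infty(\R;H^\infty)$, and
\begin{equation}\label{bjk}
\|b_{jk}(t)\|_{H^3}\le\|f\|_X.
\end{equation}
Let $R_{jk}$ be the Fourier multiplier with symbol
\[
\frac{(-1)^{j+k}\xi_j\xi_k}{\xi_1^2-\xi_1\xi_2+\xi_2^2}.
\]
This symbol is real, even and bounded. Thus $R_{jk}$ preserves real-valued
functions and is bounded on every $H^s$. The correction \eqref{Bintro} and the
null forms are
\[
B=\frac13\sum_{j\le k}R_{jk}(ub_{jk}),\qquad
Q_l(b)=b\,\pt_l^2u-u\,\pt_l^2b\quad(l=1,2).
\]

\begin{lem}\label{identity}
We have
\begin{equation}\label{key}
\cL B-D(u^2)=\sum_{j\le k}\sum_{l=1}^2R_{jk}Q_l(\pt_lb_{jk})
+\frac12R_{22}Q_1(c)-\frac12R_{11}Q_2(c).
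\end{equation}
\end{lem}

\begin{proof}
By the Leibniz rule,
\begin{equation}\label{Qforms}
Q_l(b)=\pt_l(b\,\pt_lu-u\,\pt_lb)=\pt_l^2(ub)-2\pt_l(u\,\pt_lb).
\end{equation}
If $\cL b=0$, then $\cL(ub)=3\sum_l\pt_l(\pt_lu\,\pt_lb)$. The first form in
\eqref{Qforms} then gives
\begin{equation}\label{id1}
\Psi(b):=\frac13\cL(ub)-\sum_{l=1}^2Q_l(\pt_lb)
=\pt_1(u\,\pt_1^2b)+\pt_2(u\,\pt_2^2b).
\end{equation}
Directly from the definitions,
\[
\pt_1^2b_{11}=\pt_2^2b_{22}=u,\qquad
\pt_2^2b_{11}-\pt_1^2b_{12}=\pt_2c,\qquad
\pt_2^2b_{12}-\pt_1^2b_{22}=\pt_1c.
\]
Using these relations, and then the second form in \eqref{Qforms}, we find
\begin{align*}
\pt_1^2\Psi(b_{11})-\pt_1\pt_2\Psi(b_{12})&+\pt_2^2\Psi(b_{22})\\
&=(\pt_1^3+\pt_2^3)(u^2)+\pt_1^2\pt_2(u\,\pt_2c)-\pt_1\pt_2^2(u\,\pt_1c)\\
&=(\pt_1^3+\pt_2^3)(u^2)+\tfrac12\pt_2^2Q_1(c)-\tfrac12\pt_1^2Q_2(c).
\end{align*}
Now $\pt_1^3+\pt_2^3=(\pt_1^2-\pt_1\pt_2+\pt_2^2)D$. We divide by the elliptic
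factor on the Fourier side and obtain
\[
\sum_{j\le k}R_{jk}\Psi(b_{jk})
=D(u^2)+\tfrac12R_{22}Q_1(c)-\tfrac12R_{11}Q_2(c).
\]
By the definitions of $\Psi$ and $B$, this is \eqref{key}.
\end{proof}

\begin{lem}\label{approx}
Suppose also that $\|f\|_X\le1$, and put $U=u+B$. Then for $t>0$,
\begin{gather*}
\|B(t)\|_{H^3}\lesssim t^{-1}\|f\|_X^2,\qquad
\|U(t)\|_Y\lesssim t^{-1}\|f\|_X,\\
\|\cL U(t)-D(U(t)^2)\|_{H^2}\lesssim t^{-2}\|f\|_X^2.
\end{gather*}
\end{lem}

\begin{proof}
The bound for $B$ follows from \eqref{Y3}, Lemma \ref{decay} and \eqref{bjk}.
With \eqref{Y1} and Lemma \ref{decay}, it gives the bound for $U$.

Each argument of a null form in \eqref{key} is a free wave $b=V(t)g$, where $g$
is one of
\[
\pt_1^{-1}f,\qquad\pt_2^{-1}f,\qquad\pt_1^{-2}\pt_2f,\qquad\pt_1\pt_2^{-2}f,
\]
or the difference of the last two. In every case
$\|\jb{x}g\|_{H^3}\le\|f\|_X$. The commutation relation
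$V(t)x_l=(x_l-3t\pt_l^2)V(t)$ shows that
\[
3t\,Q_l(b)=u\,V(t)(x_lg)-b\,V(t)(x_lf).
\]
Therefore, by \eqref{Y3} and Lemma \ref{decay},
\[
\|Q_l(b)\|_{H^3}\lesssim t^{-1}\big(\|u\|_Y\|x_lg\|_{H^3}
+\|V(t)(x_lf)\|_Y\|g\|_{H^3}\big)\lesssim t^{-2}\|f\|_X^2.
\]
By Lemma \ref{identity}, $\cL B-D(u^2)$ obeys the same bound. Finally,
\[
\cL U-D(U^2)=\big(\cL B-D(u^2)\big)-D\big((2u+B)B\big),
\]
and the $H^2$ norm of the last term is
$\lesssim\|2u+B\|_Y\|B\|_{H^3}\lesssim t^{-2}\|f\|_X^3$.
\end{proof}

\section{Proof of Theorem \ref{main}}

From the theory of the Cauchy problem we need only the existence statement
of \cite{F}, which reads as follows in the present variables.

\begin{thm}[Faminskii]\label{Fam}
Let $m\ge1$ be an integer, $t_0\in\R$, and let $v_0\in H^m(\R^2)$ be
real-valued. Then \eqref{ZK} has a solution $v\in C(\R;H^m)$ with $v(t_0)=v_0$.
\end{thm}

We first compare two solutions in $L^2$, and then a solution and an approximate
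solution in $H^2$.

\begin{lem}\label{L2}
Let $v\in C(I;H^2)$ and $\tilde v\in C(I;H^1)$ solve \eqref{ZK} on a compact
interval $I$. Then $\int_I\|Dv\|_{L^\infty}\,d\tau<\infty$, and for $s,t\in I$,
\[
\|\tilde v(t)-v(t)\|_{L^2}\le
\exp\Big(\int_I\|Dv\|_{L^\infty}\,d\tau\Big)\|\tilde v(s)-v(s)\|_{L^2}.
\]
\end{lem}

\begin{proof}
The integral is finite by \eqref{str}, since $\cL v=D(v^2)\in C(I;H^1)$. The
difference $z=\tilde v-v$ satisfies $\cL z=D(2vz+z^2)\in C(I;H^{-1})$. Thus
$V(-t)z\in C(I;H^1)\cap C^1(I;H^{-1})$, which justifies the calculation
\[
\frac{d}{dt}\|z\|_{L^2}^2=-2\int(2vz+z^2)\,Dz\,dx=2\int(Dv)\,z^2\,dx.
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{lem}\label{H2}
There is $\delta_0\in(0,1)$ such that the following holds for $T>1$ and
$0\le\delta\le\delta_0$. Let $v\in C([1,T];H^6)$ solve \eqref{ZK}, let
$U\in C^1([1,T];H^6)$ be real-valued, and put $E=\cL U-D(U^2)$. Suppose that on
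$[1,T]$
\[
\|U(t)\|_Y\le\delta t^{-1},\qquad\|E(t)\|_{H^2}\le\delta t^{-2},\qquad
\|v(T)-U(T)\|_{H^2}\le\delta T^{-1}.
\]
Then
\[
\|v(t)-U(t)\|_{H^2}\lesssim\delta t^{-1}\quad(1\le t\le T),\qquad
\exp\Big(\int_1^T\|Dv\|_{L^\infty}\,dt\Big)\lesssim T^{1/2}.
\]
\end{lem}

\begin{proof}
The difference $w=v-U$ solves $\cL w=D(w^2+2Uw)-E$. For $|\gamma|\le2$,
\[
\pt^\gamma D(w^2+2Uw)=2v\,D\pt^\gamma w+r_\gamma,\qquad
\|r_\gamma\|_{L^2}\lesssim(\|\nabla w\|_{L^\infty}+\|U\|_Y)\|w\|_{H^2}.
\]
Indeed, each term of $r_\gamma$ either has the form $\pt w\,\pt w$ or
$\pt w\,\pt^2w$, or is covered by \eqref{Y2}. The $L^2$ inner product of the
leading term with $\pt^\gamma w$ is $-\int(Dv)(\pt^\gamma w)^2\,dx$. Put
$\mu(t)=C_0(\|\nabla w(t)\|_{L^\infty}+\delta t^{-1})$ with a large absolute
constant $C_0$. Then $\|Dv\|_{L^\infty}\le\mu$ by \eqref{Y1}, and
\begin{equation}\label{energy}
\frac12\Big|\frac{d}{dt}\|w\|_{H^2}^2\Big|
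\le\mu\|w\|_{H^2}^2+\delta t^{-2}\|w\|_{H^2}.
\end{equation}

Let $J=[t_*,T]\subset[1,T]$ be the largest interval of this form on which
$\|w(t)\|_{H^2}\le t^{-1}$. On $J$ we have $\|\cL w\|_{H^1}\lesssim t^{-2}$, by
\eqref{Y3} and because $H^2$ is an algebra. Applying \eqref{str} on each
$J\cap[2^k,2^{k+1}]$, we get
\[
\int_J\|\nabla w\|_{L^\infty}\,dt\lesssim\sum_{k\ge0}2^{2k/3}\,2^{-k}\lesssim1.
\]
If $C_0\delta_0\le1/2$, it follows that
\begin{equation}\label{growth}
\exp\Big(\int_t^s\mu\,d\tau\Big)\lesssim(s/t)^{1/2}
\qquad(t_*\le t\le s\le T).
\end{equation}
Gronwall's inequality, applied to \eqref{energy} backward from $T$, now gives
\[
\|w(t)\|_{H^2}\lesssim\Big(\frac Tt\Big)^{1/2}\frac\delta T
+\int_t^T\Big(\frac st\Big)^{1/2}\frac{\delta}{s^2}\,ds
\lesssim\frac\delta t\qquad(t\in J).
\]
For small $\delta_0$ this implies $\|w(t_*)\|_{H^2}\le(2t_*)^{-1}$, so $t_*=1$
by continuity. This proves the first assertion, and \eqref{growth} gives the
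second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $f=v_\infty$. Fix a real $\rho\in C_0^\infty(\R^2)$ with $\int\rho=1$,
and put $f_n=n^2\rho(n\,\cdot)*f$ for $n\ge2$. By \eqref{order} and
$\|f\|_{H^1}\le\varepsilon$,
\begin{equation}\label{moll}
\|f_n\|_X\lesssim\varepsilon,\qquad\|f_n-f\|_{L^2}\lesssim\varepsilon n^{-1}.
\end{equation}
Moreover $\pt_j^{-2}f_n\in H^\infty$, so Section 3 applies to $f_n$ when
$\varepsilon_0$ is small. Let $U_n=V(t)f_n+B_n$ be the resulting approximate
solution. By Theorem \ref{Fam}, there is a solution $v_n\in C(\R;H^6)$ of
\eqref{ZK} with
\[
v_n(n)=V(n)f_n.
\]

\emph{Uniform bounds.}
By Lemma \ref{approx}, the pair $v_n,U_n$ satisfies the hypotheses of
Lemma \ref{H2} with $T=n$ and $\delta=C\varepsilon$. Together with the bound
for $B_n$, this gives
\begin{equation}\label{unif}
\|v_n(t)-V(t)f_n\|_{H^2}\lesssim\varepsilon(1+t)^{-1}
\end{equation}
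for $1\le t\le n$. In particular $\|v_n(1)\|_{H^2}\lesssim\varepsilon$. We may
therefore apply Lemma \ref{H2} again, now to $v_n(t-1)$ with $U=0$ and $T=2$,
and obtain $\|v_n(t)\|_{H^2}\lesssim\varepsilon$ on $[0,1]$. Hence \eqref{unif}
holds for $0\le t\le n$.

The first application of Lemma \ref{H2} also gives
$\exp(\int_1^n\|Dv_n\|_{L^\infty}\,dt)\lesssim n^{1/2}$. By Lemma \ref{L2} and
\eqref{moll}, every solution $\tilde v\in C(\R;H^1)$ of \eqref{ZK} thus
satisfies
\begin{equation}\label{compare}
\|\tilde v(1)-v_n(1)\|_{L^2}\lesssim
n^{1/2}\|\tilde v(n)-V(n)f\|_{L^2}+\varepsilon n^{-1/2}.
\end{equation}

\emph{Existence.}
Take $\tilde v=v_m$ with $m\ge n$. By \eqref{unif} and \eqref{moll}, the right
side of \eqref{compare} is $O(\varepsilon n^{-1/2})$. So $v_n(1)$ converges in
$L^2$, and the limit lies in $H^2$ because the sequence is bounded there. By
Theorem \ref{Fam}, there is a solution $v\in C(\R;H^2)$ with
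$v(1)=\lim v_n(1)$. Lemma \ref{L2}, applied to this $v$ and to $\tilde v=v_n$,
shows that $v_n(t)\to v(t)$ in $L^2$ for every $t$. The $H^2$ norm is lower
semicontinuous under $L^2$ convergence, so \eqref{unif} yields \eqref{scat}.

\emph{Uniqueness.}
Let $\tilde v\in C(\R;H^1)$ be a solution with
$\|\tilde v(t)-V(t)f\|_{L^2}=o(t^{-1/2})$. Then the right side of
\eqref{compare} tends to zero, so $\tilde v(1)=v(1)$. By Lemma \ref{L2},
$\tilde v=v$ on $\R$.

Finally, \eqref{ZK} and the free equation are invariant under
$(t,x)\mapsto(-t,-x)$, and the norm of $X$ is invariant under $x\mapsto-x$.
This gives the statement for negative times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} P. Anjolras,
\emph{Scattering of the 2D modified Zakharov--Kuznetsov equation}, preprint.

\bibitem{CK} S. Correia and S. Kinoshita,
\emph{Global well-posedness and scattering for the 2D modified
Zakharov--Kuznetsov equation}, arXiv:2507.23397.

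\bibitem{F} A. V. Faminskii,
\emph{The Cauchy problem for the Zakharov--Kuznetsov equation},
Differ. Equ. \textbf{31} (1995), 1002--1012.

\bibitem{FLP} L. G. Farah, F. Linares and A. Pastor,
\emph{A note on the 2D generalized Zakharov--Kuznetsov equation: local, global,
and scattering results}, J. Differential Equations \textbf{253} (2012),
2558--2571.

\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah,
\emph{Global solutions for 3D quadratic Schr\"odinger equations},
Int. Math. Res. Not. (2009), 414--432.

\bibitem{GH} A. Gr\"unrock and S. Herr,
\emph{The Fourier restriction norm method for the Zakharov--Kuznetsov
equation}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 2061--2068.

\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai,
\emph{Scattering theory for the Gross--Pitaevskii equation in three
dimensions}, Commun. Contemp. Math. \textbf{11} (2009), 657--707.

\bibitem{HK} S. Herr and S. Kinoshita,
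\emph{The Zakharov--Kuznetsov equation in high dimensions: small initial data
of critical regularity}, J. Evol. Equ. \textbf{21} (2021), 2105--2121.

\bibitem{KOS} S. Katayama, T. Ozawa and H. Sunagawa,
\emph{A note on the null condition for quadratic nonlinear Klein--Gordon
systems in two space dimensions}, Comm. Pure Appl. Math. \textbf{65} (2012),
1285--1302.

\bibitem{KT} M. Keel and T. Tao,
\emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998),
955--980.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega,
\emph{Oscillatory integrals and regularity of dispersive equations},
Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{K} S. Kinoshita,
\emph{Global well-posedness for the Cauchy problem of the Zakharov--Kuznetsov
equation in 2D}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{38}
(2021), 451--505.

\bibitem{Kl} S. Klainerman,
\emph{The null condition and global existence to nonlinear wave equations},
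Lectures in Appl. Math. \textbf{23}, Amer. Math. Soc., 1986, 293--326.

\bibitem{Ko} R. Kosecki,
\emph{The unit condition and global existence for a class of nonlinear
Klein--Gordon equations}, J. Differential Equations \textbf{100} (1992),
257--268.

\bibitem{LLS} D. Lannes, F. Linares and J.-C. Saut,
\emph{The Cauchy problem for the Euler--Poisson system and derivation of the
Zakharov--Kuznetsov equation}, in: Studies in Phase Space Analysis with
Applications to PDEs, Birkh\"auser/Springer, New York, 2013, 181--213.

\bibitem{M} Y. Martel,
\emph{Asymptotic $N$-soliton-like solutions of the subcritical and critical
generalized Korteweg--de Vries equations}, Amer. J. Math. \textbf{127} (2005),
1103--1140.

\bibitem{MP} L. Molinet and D. Pilod,
\emph{Bilinear Strichartz estimates for the Zakharov--Kuznetsov equation and
applications}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{32}
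(2015), 347--371.

\bibitem{S} J. Segata,
\emph{Existence of wave operators for Zakharov--Kuznetsov equation in two space
dimensions}, Discrete Contin. Dyn. Syst. \textbf{51} (2026), 230--249;
arXiv:2507.01288.

\bibitem{S3} J. Segata,
\emph{Scattering problem for Zakharov--Kuznetsov equation in three space
dimensions}, arXiv:2603.01338.

\bibitem{Sh} J. Shatah,
\emph{Normal forms and quadratic nonlinear Klein--Gordon equations},
Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{St} E. M. Stein,
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory
Integrals}, Princeton University Press, 1993.

\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov,
\emph{Three-dimensional solitons}, Sov. Phys. JETP \textbf{39} (1974),
285--286.

\end{thebibliography}

\end{document}
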